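\documentclass[twocolumn,aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RN}{\mathrm{RN}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\title{How far nonlocality and entanglement can be inversely related}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much more loss an almost product state can tolerate than a maximally entangled state, over all bipartite Bell inequalities and all dimensions. We give explicit inequalities with $r+1$ outcomes that no maximally entangled state violates, even with perfect detectors, while almost product states violate them at detection efficiency $O(\log r/\sqrt r)$. The robustness of nonlocality then tends to $1$ for almost product states and is $0$ for maximally entangled ones. We also prove that this is optimal up to logarithms: if almost product states violate an inequality at efficiency $\eta$, a maximally entangled state violates it at efficiency $O(\sqrt{r\log r})\,\eta$, provided that this number is at most $1$. For two outcomes the optimal factor is a constant between $4/3$ and $3/2$, and two qubits approach $4/3$. In addition, with one perfect detector and $N$ two-outcome settings on the lossy side, almost product states approach the lowest possible efficiency, $1/N$, for inequalities that maximally entangled states cannot violate.
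\end{abstract}

\maketitle

\section{Introduction}

Violating a Bell inequality \cite{bell} requires entanglement, but more entanglement does not always make the violation more robust. Eberhard found that the Clauser-Horne (CH) inequality \cite{ch} needs detection efficiency $0.828$ with a maximally entangled pair of qubits, and only $2/3$ with almost product states \cite{eberhard}. Vallone {\em et al.} proved that almost product states are the most robust ones for every chained inequality, and observed the same for the $I_{3322}$ and $I_3$ inequalities \cite{vallone}. They asked whether this inverse relation holds for every inequality, and what causes it. P\'al and V\'ertesi then gave an inequality for which it fails \cite{pal}.

The size of the effect can be measured by the ratio between the efficiency needed by maximally entangled states (MES) and that needed by the best states. It is at most $1.243$ in the examples of Ref.~\cite{vallone}, and $1.246$ in the four-dimensional example of Ref.~\cite{vpb}. Arbitrarily low efficiencies are possible in high dimension \cite{massar,miklin,xu}, but MES already achieve this. In Refs.~\cite{vw,lvb,christensen,lalonde}, particular inequalities and games are shown to be out of reach of MES of any dimension. The closest earlier work is that of Junge and Palazuelos \cite{jp}. They found Bell functionals with $r+1$ outcomes on which general states beat all MES by a factor $\sqrt r$, up to logarithms. Losses multiply these functionals by $\eta^2$, so this implies an efficiency ratio of order $r^{1/4}$. We know of no earlier upper bound on the efficiency ratio that holds for all numbers of settings and all dimensions.

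Here we show that the largest ratio is $\sqrt r$ up to logarithms, and that for two outcomes it lies between $4/3$ and $3/2$. Section~\ref{s2} identifies the inequalities for which almost product states can be the most robust. Section~\ref{s3} gives a family with a nearly maximal inverse relation. Section~\ref{s4} contains the upper bounds, which come from an exact simulation of any state by MES. Section~\ref{s5} shows how close two-outcome inequalities come to these bounds. Two operator inequalities are proved in the Appendix.

\section{Robustness of nonlocality}
\label{s2}

Alice and Bob have finitely many settings, each with outcomes $0,1,\dots,r$. All generalized measurements on finite-dimensional systems are allowed. A party whose detector does not click reports $0$. Other assignments reduce to this one by relabeling, and $0$ may also be a separate no-click outcome.

Let $a$ label a setting of Alice together with one of its nonzero outcomes, and let $b$ do the same for Bob. Every Bell inequality takes the form
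\begin{equation}
S=J-M_A-M_B\le S_{\rm LHV},
\end{equation}
with $J=\sum c_{ab}\,p(ab)$, $M_A=\sum\alpha_a p(a)$ and $M_B=\sum\beta_b p(b)$, where $S_{\rm LHV}$ is the maximum over local models. With detection efficiencies $\eta_A$ and $\eta_B$, the observed value is
\begin{equation}
\eta_A\eta_BJ-\eta_AM_A-\eta_BM_B .
\end{equation}
``At efficiency $\eta$'' means $\eta_A=\eta_B=\eta$. Following Ref.~\cite{vallone}, the robustness of nonlocality is $\RN=1-\eta_{\rm crit}$, where $\eta_{\rm crit}$ is the infimum of the efficiencies that allow a violation. We put $\RN=0$ if there is no violation.

We call an inequality {\em homogeneous} if $S_{\rm LHV}=0$, that is, if always reporting $0$ attains the local bound. Deterministic strategies with a single nonzero answer then show that $\alpha_a,\beta_b\ge0$. The condition for a violation becomes
\begin{equation}
\label{viol}
J>\frac{M_A}{\eta_B}+\frac{M_B}{\eta_A}.
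\end{equation}
We say that {\em almost product states} violate an inequality if all members of a sequence of pure states do, and their largest Schmidt coefficient tends to $1$. The next observation fixes the scope of the inverse relation. Its second part is the familiar fact that CH-type inequalities are insensitive to a vacuum component \cite{ch,eberhard}.

{\em Proposition:} (i) If almost product states violate an inequality at fixed $\eta_A,\eta_B<1$, the inequality is homogeneous. (ii) If any state violates a homogeneous inequality at $(\eta_A,\eta_B)$, then almost product states do.

{\em Proof:} (i) Always reporting $0$ gives $S=0$, so $S_{\rm LHV}\ge0$. A product state gives a local model in which this strategy has weight at least $w=(1-\eta_A)(1-\eta_B)>0$. Its value is therefore at most $(1-w)S_{\rm LHV}$. Changing the state changes the value by at most a constant times the trace distance, and the constant depends only on the inequality. Hence $S_{\rm LHV}=0$.

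(ii) By linearity the state is a pure state $\ket\psi$. Add to each side a level $\ket{v}$ that always gives outcome $0$. The state $\sqrt{1-\delta}\,\ket{vv}+\sqrt\delta\,\ket\psi$ multiplies both sides of \eqref{viol} by $\delta$. Let $\delta\to0$. \done

We therefore define the {\em advantage} $\Gamma_r$ as the infimum of all $g\ge1$ with the following property. For every homogeneous inequality with $r+1$ outcomes, a violation by some state at efficiency $\eta\le1/g$ implies a violation by some MES at efficiency $g\eta$. Our main results are
\begin{gather}
\frac{\sqrt r}{12\ln(r+1)}\le\Gamma_r\le13\sqrt{r\log_2(2r)},\label{main1}\\
\frac43\le\Gamma_1\le\frac32 .\label{main2}
\end{gather}

Losses can be absorbed into the measurements. So if no MES violates an inequality with perfect detectors, none does at any efficiency or with any no-click assignment. If another state violates such an inequality at efficiency $\eta$, then $\Gamma_r\ge1/\eta$.

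Up to local isometries, a pure state is $(\rho^{1/2}\otimes1)\sum_i\ket{ii}$ for a density matrix $\rho$. Write $A_a$ for Alice's effects and $B_b$ for the transposes of Bob's. The effects of one setting are positive and sum to at most $1$. Then
\begin{equation}
\label{prob}
p(ab)=\Tr(\rho^{1/2}A_a\rho^{1/2}B_b),
\end{equation}
with $p(a)=\Tr(\rho A_a)$ and $p(b)=\Tr(\rho B_b)$. For the MES of dimension $d$ we have $\rho=1/d$. The factor $1/d$ does not affect \eqref{viol}, so for a MES we simply use $\Tr(A_aB_b)$, $\Tr A_a$ and $\Tr B_b$. The case $d=1$ contains all deterministic local strategies.

\section{Robustness of nonlocality vs entanglement for Hadamard inequalities}
\label{s3}

Let $n\ge2$ be a power of $2$. The rows of the Sylvester-Hadamard matrix of order $n$ and their negatives form a subgroup of $\{\pm1\}^n$ under entrywise multiplication. Each coset consists of $n$ mutually orthogonal vectors and their negatives. We take the cosets as settings, and the $r=2n$ elements of a coset as its nonzero outcomes. Thus $a$ and $b$ range over $\{\pm1\}^n$. With $\E$ the uniform average and $\ell=\ln(2n+1)$, consider
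\begin{equation}
\label{had}
\E_{a,b}\big[(a\cdot b)\,p(ab)\big]-\frac{3\ell}{2n}\big[\E_a\,p(a)+\E_b\,p(b)\big]\le0 .
\end{equation}
The coset structure is that of the Khot-Vishnoi game \cite{brsw}. The first term, and the state and measurements used below, are adapted from Ref.~\cite{jp}. What is new is that the value for MES is bounded by the marginals, and not by a constant. This is what improves $r^{1/4}$ to $r^{1/2}$.

{\em Theorem 1:} Inequality \eqref{had} holds for local models and for MES of every dimension. Almost product states violate it at every efficiency
\begin{equation}
\label{etahad}
\eta>\frac{6\ln(2n+1)}{\sqrt n}.
\end{equation}

{\em Proof:} Consider a MES. Put $\bar A=\E_aA_a$ and $\hat A_i=\E_a\,a_iA_a$, and define $\bar B$ and $\hat B_i$ likewise. The $2n$ effects in each coset sum to at most $1$, so $\bar A\le1/(2n)$. Lemma 1 of the Appendix gives
\begin{equation}
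\sum_i\Tr\hat A_i^2\le\frac{3\ell}{n}\Tr\bar A,
\end{equation}
and the same holds for Bob. Therefore
\begin{align}
J=\sum_i\Tr(\hat A_i\hat B_i)&\le\frac12\sum_i\big(\Tr\hat A_i^2+\Tr\hat B_i^2\big)\nonumber\\
&\le\frac{3\ell}{2n}\big(\Tr\bar A+\Tr\bar B\big),
\end{align}
which is \eqref{had}. Taking $d=1$ shows that \eqref{had} is a homogeneous Bell inequality.

Now let both parties use the effects $\proj{\xi_a}$ on the state $\ket\psi$, where
\begin{subequations}
\begin{align}
\ket{\xi_a}&=\frac1{\sqrt{2n}}\Big(\ket0+\sum_{i=1}^na_i\ket i\Big),\\
\ket\psi&=\frac1{\sqrt2}\Big(\ket{00}+\frac1{\sqrt n}\sum_{i=1}^n\ket{ii}\Big).
\end{align}
\end{subequations}
Over a coset, $\sum a_i=0$ and $\sum a_ia_j=2n\delta_{ij}$, so these effects sum to $1$. The probabilities are
\begin{equation}
p(ab)=\frac{(1+a\cdot b/\sqrt n)^2}{8n^2},\qquad p(a)=p(b)=\frac1{2n}.
\end{equation}
The odd moments of $a\cdot b$ vanish and its second moment is $n$. Hence $J=1/(4n^{3/2})$, while $M_A+M_B=3\ell/(2n^2)$. Condition \eqref{viol} becomes \eqref{etahad}. Part (ii) of the Proposition gives almost product states, of local dimension $n+2$. \done

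As $n$ grows, $\RN\to1$ for almost product states, while $\RN=0$ for all MES. No wider gap is possible. For comparison, the gap for the chained inequalities is at most $0.162$ \cite{vallone}.

For $r\ge4$, choose $n$ with $2n\le r<4n$ and give the unused outcomes zero coefficients. Theorem 1 then gives the lower bound in \eqref{main1}. For $r<4$ that bound is trivial.

\section{Robustness of nonlocality vs entanglement for arbitrary inequalities}
\label{s4}

We now show that a MES can reproduce the coincidences of any state exactly, up to a common normalization, at a bounded cost in the marginals. Spectral cutoffs of the reduced state have been used to round almost synchronous strategies to MES \cite{vidick}, and Ref.~\cite{jp} decomposes a state into MES with a loss that grows with the dimension. We instead cut off the spectrum of each {\em steered} state. This introduces no error and no dependence on the dimension.

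{\em Theorem 2:} Let $g_A,g_B>1$ satisfy
\begin{equation}
\label{hyp}
(g_A-1)(g_B-1)=r^2/4 .
\end{equation}
Suppose that a state of local dimension $d$ violates a homogeneous inequality at $(\eta_A,\eta_B)$, with $g_A\eta_A\le1$ and $g_B\eta_B\le1$. Then the MES of dimension $d$ violates it at $(g_A\eta_A,g_B\eta_B)$. In particular, $\Gamma_r\le1+r/2$.

{\em Proof:} By linearity the state is pure. We work on the support of $\rho$, where $\rho$ is invertible, and extend the new effects by zero at the end.

It suffices to find a family of MES strategies $(A',B')$ and a positive measure $\mu$ on it, not necessarily normalized, such that for all $a$ and $b$
\begin{subequations}
\label{sim}
\begin{align}
\int\Tr(A'_aB'_b)\,d\mu&=p(ab),\label{sim1}\\
\int\Tr A'_a\,d\mu&\le g_B\,p(a),\label{sim2}\\
\int\Tr B'_b\,d\mu&\le g_A\,p(b).\label{sim3}
\end{align}
\end{subequations}
Indeed, since $\alpha_a,\beta_b\ge0$, these relations and \eqref{viol} give
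\begin{equation}
\int\Big(J'-\frac{M_A'}{g_B\eta_B}-\frac{M_B'}{g_A\eta_A}\Big)d\mu>0 .
\end{equation}
The integrand is then positive for some member of the family.

For each $a$ and $b$, take the spectral decompositions
\begin{subequations}
\begin{align}
\rho^{1/2}A_a\rho^{1/2}&=\sum_mt_m\proj{e_m},\\
\rho^{1/2}B_b\rho^{1/2}&=\sum_ls_l\proj{f_l},
\end{align}
\end{subequations}
keeping only $t_m,s_l>0$. We suppress their dependence on $a$ and $b$. Define $\ket{x_m}=\sqrt{t_m}\,\rho^{-1/2}\ket{e_m}$ and $\ket{y_l}=\sqrt{s_l}\,\rho^{-1/2}\ket{f_l}$. Then
\begin{equation}
A_a=\sum_m\proj{x_m},\qquad B_b=\sum_l\proj{y_l},
\end{equation}
so $\|x_m\|\le1$ and $\|y_l\|\le1$. Moreover, $p(a)=\sum t_m$, $p(b)=\sum s_l$ and $p(ab)=\sum q_{ml}$, where
\begin{align}
q_{ml}&=|\bra{x_m}\rho^{1/2}\ket{y_l}|^2\nonumber\\
&=t_m|\langle e_m|y_l\rangle|^2=s_l|\langle x_m|f_l\rangle|^2 .
\end{align}

For shared thresholds $u,v>0$, we use two strategies. The first is
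\begin{equation}
A'_a=\frac1r\sum_{t_m>u}\proj{e_m},\qquad B'_b=\sum_{s_l>v}\proj{y_l},
\end{equation}
and the second is
\begin{equation}
A'_a=\sum_{t_m>u}\proj{x_m},\qquad B'_b=\frac1r\sum_{s_l>v}\proj{f_l}.
\end{equation}
Both are valid measurements. On one side each of the $r$ effects of a setting is at most $1/r$. On the other side each effect is at most the original one.

Let $\kappa=2(g_A-1)/r$, so that $g_A=1+r\kappa/2$ and $g_B=1+r/(2\kappa)$. Give the two strategies the measures $r\mu_1$ and $r\mu_2$, where
\begin{subequations}
\begin{align}
d\mu_1&=\frac{u}{\kappa v^2}\,du\,dv\quad\text{on }u<\kappa v,\\
d\mu_2&=\frac{\kappa v}{u^2}\,du\,dv\quad\text{on }u>\kappa v .
\end{align}
\end{subequations}
Write $K_i(t,s)=\mu_i(u<t,\,v<s)$. Direct integration gives
\begin{equation}
\label{K}
(K_1,K_2)=
\begin{cases}
\Big(t-\dfrac{t^2}{2\kappa s},\ \dfrac{t}{2\kappa}\Big),&t\le\kappa s,\\[3mm]
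\Big(\dfrac{\kappa s}{2},\ s-\dfrac{\kappa s^2}{2t}\Big),&t\ge\kappa s .
\end{cases}
\end{equation}
In both cases $K_1/t+K_2/s=1$. Hence the left side of \eqref{sim1} equals
\begin{equation}
\sum_{m,l}q_{ml}\Big[\frac{K_1(t_m,s_l)}{t_m}+\frac{K_2(t_m,s_l)}{s_l}\Big]=p(ab).
\end{equation}
Since $\|x_m\|\le1$, the left side of \eqref{sim2} is at most
\begin{equation}
\sum_m\big[K_1(t_m,\infty)+rK_2(t_m,\infty)\big]=g_B\sum_mt_m .
\end{equation}
In the same way, the left side of \eqref{sim3} is at most
\begin{equation}
\sum_l\big[rK_1(\infty,s_l)+K_2(\infty,s_l)\big]=g_A\sum_ls_l .
\end{equation}
This proves \eqref{sim}. \done

For two outcomes we obtain $\Gamma_1\le3/2$. Let $\RN^{\rm AP}$ and $\RN^{\rm MES}$ be the best robustness of almost product states and of MES. Together with part (i) of the Proposition, Theorem 2 shows that {\em every} two-outcome Bell inequality obeys
\begin{equation}
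\label{third}
\RN^{\rm AP}\le\frac13+\frac23\,\RN^{\rm MES},
\end{equation}
whatever the number of settings and the dimension. In particular, if MES cannot violate such an inequality, almost product states need an efficiency above Eberhard's value $2/3$.

\subsection{Many outcomes}

In Theorem 2 one party pays the whole factor $r$ needed to keep the outcomes exclusive. For large $r$ it is better to share this cost.

{\em Theorem 3:} For $r\ge2$, the conclusion of Theorem 2 also holds with $g_A=g_B=13\sqrt{r\log_2(2r)}$.

{\em Proof:} We again establish \eqref{sim}, with the same notation. Let $L=\lceil\log_2r\rceil$ and $R=2^L$. For $i\in\mathbb Z$, say that $x_m$ has class $i$ if $2^{i-1}<t_m\le2^i$. Let $A_a^{(i)}$ be the sum of $\proj{x_m}$ over this class. For $0\le\gamma\le1$, put
\begin{equation}
A_a^{(i,\gamma)}=(R\,2^i)^{-\gamma}\rho^{\gamma/2}A_a^{(i)}\rho^{\gamma/2}.
\end{equation}
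Define $B_b^{(j)}$ and $B_b^{(j,\gamma)}$ in the same way.

These are valid measurements. To see this, let $X$ be the sum of $A_a^{(i)}$ over one setting. Then $X\le1$ and $\rho^{1/2}X\rho^{1/2}\le R\,2^i$. Hadamard's three-lines theorem, applied to $z\mapsto\rho^{z/2}X^{1/2}$ on $0\le{\rm Re}\,z\le1$, gives $\rho^{\gamma/2}X\rho^{\gamma/2}\le(R\,2^i)^\gamma$.

H\"older's inequality gives $\bra{x_m}\rho^\gamma\ket{x_m}\le t_m^\gamma$. Each vector of class $i$ therefore contributes at most $R^{-\gamma}$ to $\Tr A_a^{(i,\gamma)}$. Also,
\begin{equation}
\label{block}
R\,2^{i\gamma+j(1-\gamma)}\Tr\big(A_a^{(i,\gamma)}B_b^{(j,1-\gamma)}\big)=\sum q_{ml},
\end{equation}
where $m$ runs over class $i$ and $l$ over class $j$.

We use three kinds of strategy.
\begin{enumerate}
\item For each $(i,j)$ with $|k|\le L$, where $k=j-i$, take $A^{(i,\gamma)}$ and $B^{(j,1-\gamma)}$ with $\gamma=(L+k)/(2L)$. The weight is $R\,2^{i\gamma+j(1-\gamma)}$.
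\item For each $i$, take $A^{(i,1)}$ and $\sum_{j>i+L}B^{(j)}$, with weight $R\,2^i$.
\item Take the strategies of kind 2 with the parties exchanged.
\end{enumerate}
Every pair of classes occurs exactly once, so \eqref{block} gives \eqref{sim1}.

Consider the contribution of one vector of class $i$ to \eqref{sim2}. A strategy of kind 1 gives at most
\begin{equation}
2^i\,2^{(L+k)(1-\gamma)}=2^i\sqrt R\;2^{-k^2/(2L)} .
\end{equation}
Kind 2 gives at most $2^i$, and kind 3 gives at most $\sum_{j<i-L}R\,2^j=2^i$. Now $2^i<2t_m$, and
\begin{equation}
\sum_k2^{-k^2/(2L)}\le1+\sqrt{2\pi L/\ln2}\le1+3.02\sqrt L .
\end{equation}
The total is at most $t_m[4+2\sqrt R\,(1+3.02\sqrt L)]$. Since $R\le2r$ and $L\le\log_2(2r)$, this is at most $13\,t_m\sqrt{r\log_2(2r)}$. The construction is symmetric between the parties, so \eqref{sim3} follows as well. \done

Theorems 1--3 prove \eqref{main1}.

\section{Robustness of nonlocality vs entanglement for two-outcome inequalities}
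\label{s5}

For $r=1$ we write $a_j$ and $b_k$ for the nonzero outcomes of settings $j$ and $k$. The tilted CH inequalities of Ref.~\cite{lvb} give the ratio $1.243$ of Eberhard's example. A larger ratio is obtained by penalizing the event $a_2b_2$ heavily, since almost product states can avoid that event. For $K>0$, consider
\begin{align}
S_K={}&p(a_1b_1)+p(a_1b_2)+p(a_2b_1)-(1+K)\,p(a_2b_2)\nonumber\\
&-\tfrac98\,p(a_1)-\big(\tfrac98+\tfrac1K\big)p(b_1)\le0 .
\label{tilt}
\end{align}

{\em Theorem 4:} Inequality \eqref{tilt} holds for local models and for MES of every dimension. Almost product two-qubit states violate it at every efficiency $\eta>\frac34+\frac1{3K}$. Hence $\Gamma_1\ge4/3$.

{\em Proof:} Consider a MES. The expression is affine in each effect, so we may assume that all four are projectors. Write $A_2B_1=A_2(1-B_2)B_1+A_2B_2B_1$. The triangle inequality for the Hilbert-Schmidt norm gives
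\begin{equation}
\sqrt{\Tr A_2B_1}\le\sqrt{\Tr(1-B_2)B_1}+\sqrt{\Tr A_2B_2}.
\end{equation}
We square this and use
\begin{equation}
\label{young}
(x+y)^2\le(1+1/K)\,x^2+(1+K)\,y^2 .
\end{equation}
Since $\Tr(1-B_2)B_1\le\Tr B_1$, we obtain
\begin{equation}
S_K\le\Tr A_1B_1+\Tr\Delta B_2+\Tr B_1-\tfrac98\tau,
\end{equation}
where $\Delta=A_1-B_1$ and $\tau=\Tr A_1+\Tr B_1$. Now $\Tr A_1B_1=(\tau-\Tr\Delta^2)/2$ and $\Tr\Delta B_2\le(\Tr|\Delta|+\Tr\Delta)/2$. Therefore
\begin{equation}
S_K\le\tfrac12\Tr\big(|\Delta|-\Delta^2\big)-\tfrac18\tau\le0 .
\end{equation}
The last step holds because $|x|-x^2\le1/4$ and $\Delta$ has rank at most $\tau$.

For the violation we use the standard Eberhard-type strategy \cite{eberhard,vpb}. Up to normalization, the state is $\ket{00}+\epsilon\ket{11}$, and the effects project on
\begin{gather}
\ket{a_1}=\ket{b_1}=\ket1,\nonumber\\
\ket{a_2}=\ket1+\sqrt\epsilon\,\ket0,\qquad\ket{b_2}=\ket1-\sqrt\epsilon\,\ket0 .
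\end{gather}
In units of $\epsilon^2/(1+\epsilon^2)$, we have $p(a_1)=p(b_1)=p(a_1b_1)=1$, $p(a_1b_2)=p(a_2b_1)=1/(1+\epsilon)$ and $p(a_2b_2)=0$. Thus
\begin{equation}
\eta_{\rm crit}=\frac{9/4+1/K}{1+2/(1+\epsilon)}\xrightarrow{\epsilon\to0}\frac34+\frac1{3K}.
\end{equation}
Letting $K\to\infty$ gives $\Gamma_1\ge4/3$. \done

This completes the proof of \eqref{main2}. In this example $\RN^{\rm MES}=0$ and $\RN^{\rm AP}$ approaches at least $1/4$, whereas \eqref{third} allows at most $1/3$.

\subsection{Unequal efficiencies}

On the curve \eqref{hyp}, $g_A$ diverges as $g_B\to1$. We now show that this is unavoidable. Give Alice the settings $1,\dots,N$ and Bob the settings $0,\dots,N$, with $N\ge2$. For $0<\omega<1$ and $K>0$, consider
\begin{align}
&(1-\omega^2)\sum_jp(a_jb_0)-2(1-\omega)\,p(b_0)\nonumber\\
&\quad-(1+1/K)\sum_j\big[p(a_j)-p(a_jb_j)\big]\nonumber\\
&\quad-(1+K)\sum_{j\ne k}p(a_jb_k)\le0,
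\label{asym}
\end{align}
where $j$ and $k$ run from $1$ to $N$. The strategy below follows the idea of Ref.~\cite{vpb}, where efficiency $1/N$ was first approached, using a different inequality.

{\em Theorem 5:} Inequality \eqref{asym} holds for local models and for MES of every dimension. Almost product states of local dimension $N$ violate it whenever
\begin{equation}
\label{asymviol}
(1-\omega^2)N>\Big(1+\frac1K\Big)N^2\Big(\frac1{\eta_B}-1\Big)+\frac{2(1-\omega)}{\eta_A}.
\end{equation}

{\em Proof:} The first claim follows from Lemma 2 of the Appendix and \eqref{young}.

For the second, let $\ket e=N^{-1/2}\sum_j\ket j$. Let $\tilde\rho$ have eigenvalue $1$ on $\ket e$, and eigenvalues $\Lambda,\Lambda^2,\dots,\Lambda^{N-1}$ on its orthogonal complement. The state with $\rho\propto\tilde\rho$ is almost product as $\Lambda\to\infty$. Take $B_0=\proj e$ and $B_k=\proj k$, and let $A_j$ project on $\tilde\rho^{-1/2}\ket j$. Then
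\begin{equation}
\tilde\rho^{1/2}A_j\tilde\rho^{1/2}=t_j\proj j,\qquad t_j=\frac1{\bra j\tilde\rho^{-1}\ket j}\to N .
\end{equation}
In units of $1/\Tr\tilde\rho$, Eq.~\eqref{prob} gives $p(b_0)=1$, $p(a_j)=t_j$, $p(a_jb_0)=t_j/N$ and $p(a_jb_k)=t_j\delta_{jk}$. In the limit, \eqref{viol} becomes \eqref{asymviol}. \done

For $\eta_B=1$ the condition is $\eta_A>2/[(1+\omega)N]$, which tends to $1/N$ as $\omega\to1$. This is optimal, because at $\eta_A\le1/N$ a local model can simply guess Alice's setting \cite{mp}. With one perfect detector, almost product states thus approach the best robustness that the number of settings allows, while MES have none.

Theorem 5 also shows that the hyperbola \eqref{hyp} has the right form for $r=1$. Suppose that the conclusion of Theorem 2 holds for some pair $(g_A,g_B)$, even with MES of arbitrary dimension. Then \eqref{asymviol} must fail at $\eta_A=1/g_A$ and $\eta_B=1/g_B$. Put $\theta=g_B-1$, take $\omega=1/3$, and let $K\to\infty$. This gives $g_A\ge\frac23N-\frac34\theta N^2$. For $\theta\le2/9$, choose $N$ to be the integer nearest to $4/(9\theta)$. Then
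\begin{equation}
(g_A-1)(g_B-1)\ge\frac4{27}-\theta-\frac{3\theta^2}{16}.
\end{equation}
So the constant $1/4$ in \eqref{hyp} cannot be replaced by any number below $4/27$.

\section{Conclusions}

Almost product states are optimally robust for every homogeneous Bell inequality, and they tolerate no fixed loss on both sides for any other. We have shown that their advantage over MES can be as large as it could possibly be: $\RN\to1$ against $\RN=0$. With equal efficiencies this requires many outcomes. The largest ratio of critical efficiencies grows as $\sqrt r$, up to logarithms, and for two outcomes it lies between $4/3$ and $3/2$. With one perfect detector, two outcomes already give an unbounded ratio.

The proof of Theorem 2 also indicates where the advantage comes from. A MES can reproduce the coincidences of any state. What it cannot always do is keep the single-party rates equally low, and those rates are what losses penalize.

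Several points remain open. We have not found the exact value of $\Gamma_1$, nor closed the logarithmic gap in \eqref{main1}. Our examples are noise-free, and those of Theorem 1 have exponentially many settings. Finally, we have compared almost product states with MES, and have not proved the monotonic dependence on concurrence seen numerically in Ref.~\cite{vallone}.

\appendix

\section{Bounds for maximally entangled states}

\subsection{Hadamard inequalities}

The next lemma is an operator version of the level-one inequality on the Boolean cube. The proof follows the entropic argument of Ref.~\cite{imr}, with quantum entropies as in the random access code bound of Ref.~\cite{nayak}. A shift of the operators removes the dependence on the dimension.

{\em Lemma 1:} Let $0\le A_a\le1$ for $a\in\{\pm1\}^n$, and suppose that $\bar A=\E_aA_a\le q$, with $q>0$. Then $\hat A_i=\E_a\,a_iA_a$ satisfies
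\begin{equation}
\sum_{i=1}^n\Tr\hat A_i^2\le6q\ln(1+1/q)\,\Tr\bar A .
\end{equation}

{\em Proof:} Put $f(z)=(z+q)\ln(1+z/q)-z$ and $F(X)=\Tr f(X)$. Up to an affine function of $X$, $F(X)$ equals $\Tr(X+q)\ln(X+q)$. Define
\begin{subequations}
\begin{align}
D&=\E_aF(A_a)-F(\bar A),\\
D_i&=\tfrac12F(\bar A+\hat A_i)+\tfrac12F(\bar A-\hat A_i)-F(\bar A).
\end{align}
\end{subequations}
Let $z_0=\Tr(\bar A+q)$, and consider the state
\begin{equation}
z_0^{-1}\,\E_a\big[\proj a\otimes(A_a+q)\big]
\end{equation}
of $n$ bits $X_1,\dots,X_n$ and a quantum system $Q$. The average of $A_a$ given $a_i=\pm1$ is $\bar A\pm\hat A_i$. The conditional von Neumann entropies are therefore
\begin{subequations}
\begin{align}
H(X_1\dots X_n|Q)&=n\ln2-D/z_0,\\
H(X_i|Q)&=\ln2-D_i/z_0 .
\end{align}
\end{subequations}
Strong subadditivity \cite{lr} implies $H(X_1\dots X_n|Q)\le\sum_iH(X_i|Q)$. Hence $\sum_iD_i\le D$.

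The function $f$ is convex and nonnegative on $[0,\infty)$, with $f(0)=0$. So $f(z)\le f(1)z$ on $[0,1]$, and
\begin{equation}
D\le f(1)\Tr\bar A\le\ln(1+1/q)\Tr\bar A .
\end{equation}

The operators $\bar A\pm\hat A_i=\E_a(1\pm a_i)A_a$ have spectrum in $[0,2q]$. On this interval $f''(z)=1/(z+q)\ge1/(3q)$, so $f(z)-z^2/(6q)$ is convex. The trace of a convex function is convex on Hermitian matrices. This gives $D_i\ge\Tr\hat A_i^2/(6q)$. Combining the three bounds proves the lemma. \done

\subsection{Inequalities for unequal efficiencies}

{\em Lemma 2:} Let $A_1,\dots,A_N$ and $B_0,\dots,B_N$ be effects. Put $U=\sum_j\Tr A_j(1-B_j)$ and $Z=\sum_{j\ne k}\Tr A_jB_k$, with $j,k\ge1$. For $0<\omega<1$,
\begin{equation}
\label{lem2}
(1-\omega^2)\sum_j\Tr A_jB_0-2(1-\omega)\Tr B_0\le(\sqrt U+\sqrt Z)^2 .
\end{equation}

{\em Proof:} Let $V$ be the block row with entries $A_j^{1/2}$, and $E$ the block row with entries $(1-B_j)A_j^{1/2}$. The matrix $G=V^\dagger V$ has the same nonzero eigenvalues $\lambda$ as $\sum_jA_j$. Put
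\begin{equation}
Q=\sum_{\lambda>1}\frac{(\lambda-1)^2}{\lambda}.
\end{equation}
The quantity $(1-\omega^2)\lambda-2(1-\omega)$ is negative for $\lambda\le1$. For $\lambda>1$ it equals $(\lambda-1)^2/\lambda-(\omega\lambda-1)^2/\lambda$. Since $0\le B_0\le1$, the left side of \eqref{lem2} is at most $Q$.

Write $G=P+O+E^\dagger V$, where $P$ and $O$ are the block-diagonal and off-diagonal parts of the matrix with blocks $A_j^{1/2}B_jA_k^{1/2}$. Then $P\le1$ and $\|E\|_2^2\le U$. Also
\begin{equation}
\|O\|_2^2=\sum_{j\ne k}\Tr(A_jB_jA_kB_j)\le Z .
\end{equation}
Let $Y\ge0$ be the function of $G$ that equals $1-1/\lambda$ for $\lambda>1$ and $0$ otherwise. Then $\Tr Y(G-1)=\|VY\|_2^2=Q$ and $\|Y\|_2^2\le Q$. By the Cauchy-Schwarz inequality,
\begin{align}
Q&\le\Tr Y(G-P)=\Tr YO+\Tr E^\dagger VY\nonumber\\
&\le\sqrt Q\,(\sqrt Z+\sqrt U).
\end{align}
Hence $Q\le(\sqrt U+\sqrt Z)^2$. \done

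\begin{thebibliography}{99}
\bibitem{bell} J. S. Bell, Physics {\bf 1}, 195 (1964).
\bibitem{ch} J. F. Clauser and M. A. Horne, Phys. Rev. D {\bf 10}, 526 (1974).
\bibitem{eberhard} P. H. Eberhard, Phys. Rev. A {\bf 47}, R747 (1993).
\bibitem{vallone} G. Vallone, G. Lima, E. S. G\'omez, G. Ca\~nas, J.-{\AA}. Larsson, P. Mataloni, and A. Cabello, arXiv:1106.2240.
\bibitem{pal} K. F. P\'al and T. V\'ertesi, arXiv:1508.01494, Appendix A.
\bibitem{vpb} T. V\'ertesi, S. Pironio, and N. Brunner, Phys. Rev. Lett. {\bf 104}, 060401 (2010).
\bibitem{massar} S. Massar, Phys. Rev. A {\bf 65}, 032121 (2002).
\bibitem{miklin} N. Miklin, A. Chaturvedi, M. Bourennane, M. Paw{\l}owski, and A. Cabello, arXiv:2204.11726.
\bibitem{xu} Z.-P. Xu, J. Steinberg, J. Singh, A. J. L\'opez-Tarrida, J. R. Portillo, and A. Cabello, arXiv:2205.05098.
\bibitem{vw} T. Vidick and S. Wehner, arXiv:1011.5206.
\bibitem{lvb} Y.-C. Liang, T. V\'ertesi, and N. Brunner, arXiv:1012.1513.
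\bibitem{christensen} B. G. Christensen, Y.-C. Liang, N. Brunner, N. Gisin, and P. G. Kwiat, Phys. Rev. X {\bf 5}, 041052 (2015).
\bibitem{lalonde} O. Lalonde, arXiv:2608.05378.
\bibitem{jp} M. Junge and C. Palazuelos, Commun. Math. Phys. {\bf 306}, 695 (2011); arXiv:1007.3043.
\bibitem{brsw} H. Buhrman, O. Regev, G. Scarpa, and R. de Wolf, Theory Comput. {\bf 8}, 623 (2012).
\bibitem{vidick} T. Vidick, arXiv:2103.02468.
\bibitem{mp} S. Massar and S. Pironio, Phys. Rev. A {\bf 68}, 062109 (2003).
\bibitem{imr} R. Impagliazzo, C. Moore, and A. Russell, arXiv:1205.0263.
\bibitem{nayak} A. Nayak, in {\em Proceedings of the 40th IEEE Symposium on Foundations of Computer Science} (1999), p. 369.
\bibitem{lr} E. H. Lieb and M. B. Ruskai, J. Math. Phys. {\bf 14}, 1938 (1973).
\end{thebibliography}

\end{document}
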